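\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\ReLU}{ReLU}

\title{The critical window for injectivity of a Gaussian ReLU layer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
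We determine how the probability that a random ReLU layer is injective
passes from zero to one. For Gaussian weights, zero bias and $n$ inputs,
the transition occupies order $\sqrt n$ output neurons, and its profile is
the normal distribution function. The variance is given by a formula
derived from the Parisi problem of the spherical perceptron. The center of
the window lies within $O(n^{1-c})$ of $\alpha_\star n$, where
$\alpha_\star$ is the threshold ratio established by Xie. The main step is
a central limit theorem for the minimum number of active neurons, valid at
every ratio above two and with no assumption on the pattern of replica
symmetry breaking. We show that all nearly minimizing directions have the
same conditional mean given a noisy copy of the weights, and we identify
the cost of one row from the symmetry of second derivatives.
\end{abstract}
\maketitle

\section{Introduction}

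A ReLU layer discards the negative part of every preactivation, so it needs
more neurons than a linear layer before its output determines its input.
For Gaussian weights, the required ratio of outputs to inputs is now known
in the limit of large dimension. We ask what happens at that ratio: how
many further neurons turn a layer that is probably not injective into one
that probably is, and how the probability changes on the way.

Let $W\in\R^{m\times n}$ be a standard Gaussian matrix with rows $w_i$, and
let $p_{m,n}$ be the probability that $z\mapsto\ReLU(Wz/\sqrt n)$ is
injective on $\R^n$. Define
\[
 H_W(u)=\sum_{i=1}^m\ind\{w_i\cdot u>0\},\qquad
 D_{m,n}=D(W)=\min_{u\in S^{n-1}}H_W(u),\qquad d(m,n)=\E D_{m,n}.
\]
Thus $D_{m,n}$ is the fewest neurons that an input direction can activate.
It is also the ground-state energy of the spherical perceptron. By
\cite[Lemma A.1]{Xie},
\begin{equation}\label{eq:criterion}
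 p_{m,n}=\Prob\{D_{m,n}\geq n\}.
\end{equation}
Xie \cite[Theorem 1.1]{Xie} proved that, whenever $m/n\to\alpha$,
\begin{equation}\label{eq:lln}
 \frac{D_{m,n}}n\longrightarrow
 e(\alpha)=\lim_{\beta\to\infty}\frac{-P_*(\alpha,\beta)}\beta
 \qquad\text{in }L^1,
\end{equation}
where $P_*$ is the variational value recalled in
Section~\ref{sec:formula}. The equation $e(\alpha_\star)=1$ has a unique
solution, which lies in $[4,7)$. The probability $p_{m,n}$ tends to zero
if $\alpha<\alpha_\star$ and to one if $\alpha>\alpha_\star$. The case
$m/n\to\alpha_\star$ is left open in \cite{Xie}.

One row changes $D_{m,n}$ by at most one, so $\Var D_{m,n}=O(n)$. This
bound gives neither the true order of the fluctuations nor their law.
They are not sums of contributions from single rows: by rotation
invariance, conditioning on one row does not change the mean of $D_{m,n}$.

\subsection{Main results}
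Section~\ref{sec:formula} gives a formula for a constant
$\sigma^2(\alpha)\in(0,\infty)$, for each $\alpha>2$. Define the
finite-dimensional threshold by
\[
 m_n^\star=\min\{m:d(m,n)\geq n\},
\]
and let $\Phi_{\rm G}$ be the standard normal distribution function.

\begin{theorem}[Critical window]\label{main:window}
The derivative $e'(\alpha_\star)$ exists and is positive. With
$\tau=\sigma(\alpha_\star)/e'(\alpha_\star)$,
\begin{equation}\label{eq:window}
 \lim_{n\to\infty}\ \sup_{m\geq1}
 \left|p_{m,n}-\Phi_{\rm G}\!\left(\frac{m-m_n^\star}{\tau\sqrt n}\right)\right|=0.
\end{equation}
Moreover, there are constants $c,C>0$ such that
\begin{equation}\label{eq:location}
 |m_n^\star-\alpha_\star n|\leq Cn^{1-c}.
\end{equation}
\end{theorem}

If neurons are added one at a time, \eqref{eq:window} says that the first
injective width is asymptotically normal, with center $m_n^\star$ and
variance $\tau^2n$. Every number in $[0,1]$ is therefore a limit of
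$p_{m,n}$ along some sequence with $m/n\to\alpha_\star$. By
\eqref{eq:location}, the two phases of \cite{Xie} persist as long as
$|m/n-\alpha_\star|\gg n^{-c}+n^{-1/2}$.

The exponent $c$ given by our proof is small. We do not prove that
$m_n^\star=\alpha_\star n+o(\sqrt n)$. By \eqref{eq:window}, that
statement is equivalent to $p_{\lfloor\alpha_\star n\rfloor,n}\to1/2$, and
it remains open.

The next theorem covers all ratios at which $e(\alpha)$ is positive.

\begin{theorem}[Fluctuations of the minimum count]\label{main:clt}
The function $e$ is continuously differentiable on $(2,\infty)$. If
$m/n\to\alpha\in(2,\infty)$, then
\begin{equation}\label{eq:clt}
 \frac{D_{m,n}-d(m,n)}{\sqrt n}\Longrightarrow N(0,\sigma^2(\alpha)),\qquad
 \frac{\Var D_{m,n}}n\longrightarrow\sigma^2(\alpha),
\end{equation}
and $d(m,n)-d(m-1,n)\to e'(\alpha)>0$. For each $\alpha>2$ there are
$c,C>0$ with
\begin{equation}\label{eq:rate}
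 |d(\lfloor\alpha n\rfloor,n)-ne(\alpha)|\leq Cn^{1-c}.
\end{equation}
\end{theorem}

The proof also shows how the worst input direction responds to noise in
the weights. A \emph{selection} is a sequence of random unit vectors $u$,
each a measurable function of $W$ and of independent auxiliary randomness,
such that $H_W(u)/n\to e(\alpha)$ in probability. The function $r$ below
is defined in \eqref{eq:r}.

\begin{theorem}[Disorder chaos]\label{main:chaos}
Let $m/n\to\alpha\in(2,\infty)$ and $0\leq s<1$. Let $W^1$ and $W'$ be
independent standard Gaussian matrices, and put
$W^2=sW^1+\sqrt{1-s^2}\,W'$. If $u^1,u^2$ are selections for $W^1,W^2$
with independent auxiliary randomness, then $u^1\cdot u^2\to r(s)$ in
probability.
\end{theorem}

\subsection{Related work}
\emph{Injectivity and the perceptron.}
The spanning criterion behind \eqref{eq:criterion} is due to Puthawala et
al.~\cite{Puthawala}. Maillard et al.~\cite{Maillard} recast the Gaussian
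problem as a spherical perceptron and predicted
$\alpha_\star\approx6.698$; see also Stojnic~\cite{Stojnic}. The closest
work to ours is \cite{Xie}. We use its limit \eqref{eq:lln}, its
elementary row comparisons and its spherical endpoint inequality. Parisi
formulas for other perceptron potentials appear in \cite{OpenAI,FuSohn};
Chen and Mourrat~\cite{ChenMourrat} compare these results and give a
Hamilton--Jacobi approach.

\emph{Windows and fluctuations.}
Wendel's formula~\cite{Wendel} gives a Gaussian window for the event
$D_{m,n}=0$ near $m=2n$. Goldstein, Nourdin and Peccati~\cite{GNP} obtained
Gaussian transitions for the intersection of a random subspace with a
convex cone. The cone that governs injectivity is not convex. For
symmetric perceptrons, critical windows and free energy fluctuations are
much smaller than $\sqrt n$ \cite{Altschuler,DGHL}. For mixed $p$-spin
models in an external field, central limit theorems were derived from
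disorder chaos in \cite{CDP,ChenSen,CHL}, building on
Chatterjee~\cite{Chatterjee}. We follow the same broad plan. Those proofs
use interpolation bounds for two coupled systems, and Hamiltonians that
are linear in the disorder. Here the energy is a discontinuous function of
the disorder, and we use interpolation for a single system only.

\emph{Interpolation, cavity and localization methods.}
Our interpolation bound follows Guerra~\cite{Guerra}. The maximization
over auxiliary fields with a logarithmic barrier is taken from \cite{Xie},
and concentration at such a contact point goes back to
Mourrat~\cite{Mourrat}. We replace ultrametricity by two quantitative
identities of Ghirlanda--Guerra type~\cite{GG}. The converse bound is a
quantitative form of the projection cavity method of \cite{Xie}, which
derives from \cite{ASS}. Much better rates are known for Hamiltonians
linear in the disorder \cite{AronowLopatto,CCM}. They rest on a
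log-concavity property that we do not have for the perceptron. Our study
of selections uses Subag's idea of uniform concentration over
bands~\cite{Subag} and the localization of Eldan \cite{Eldan,EAM}. It
leads to cavity equations of the kind studied in
\cite{Mezard,Bolthausen}.

\subsection{Organization and notation}
Section~\ref{sec:formula} defines the variance, and
Section~\ref{sec:ideas} outlines the argument. The appendices give the
proofs: nearly optimal profiles in Appendix~\ref{sec:profiles},
interpolation in Appendix~\ref{sec:interpolation}, selections in
Appendix~\ref{sec:center}, the cost of a row in Appendix~\ref{sec:row},
the limit theorems in Appendix~\ref{sec:clt}, and the location of the
window in Appendix~\ref{sec:location}.

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the
Hilbert--Schmidt norm and $\|\cdot\|_\op$ for the operator norm. The
uniform probability measure on $S^{n-1}$ is $\mu_n$, and $G$ is a standard
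normal variable. Unless stated otherwise, $m/n\to\alpha\in(2,\infty)$.
Positive constants $c,C$ may depend on $\alpha$ and may change from line
to line. The symbol $o_{\Prob}$ refers to convergence in probability.

\section{The variance formula}\label{sec:formula}

A \emph{profile} is a nondecreasing right-continuous function
$x:[0,1]\to[0,1]$ that takes finitely many values and equals one near $1$.
Put
\[
 L(q)=\int_q^1x(t)\dd t,\qquad
 \mathcal E(x)=\frac12\int_0^1\left(\frac1{L(q)}-\frac1{1-q}\right)\dd q\geq0.
\]
For $\phi:\R\to\R$, let $T_1\phi=\phi$. If $x=a$ on $[q,q')$, let
\[
 T_q\phi(y)=\frac1a\log\E\exp\{aT_{q'}\phi(y+\sqrt{q'-q}\,G)\},
\]
read as an ordinary expectation when $a=0$. In this notation the
variational value of \cite[Section 2 and Appendix G]{Xie} is
\[
 P_*(\alpha,\beta)=\inf_x\{\mathcal E(x)+\alpha\mathcal J_\beta(x)\},\qquad
 \mathcal J_\beta(x)=T_0(-\beta\ind_{(0,\infty)})(0).
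\]
The fluctuations depend on a nearly optimal profile only through one
number and one function.

\begin{lemma}\label{lem:profile}
Let $\alpha>2$. There is $\bar q\in(0,1/4)$ such that, for every
sufficiently large $\beta$, some profile $x_\beta$ vanishes on
$[0,2\bar q)$ and satisfies
$\mathcal E(x_\beta)+\alpha\mathcal J_\beta(x_\beta)\leq P_*(\alpha,\beta)+1$.
Along a sequence $\beta\to\infty$, these profiles satisfy
\[
 \beta L(0)\to\ell\in(0,\infty),\qquad
 \beta^{-1}T_q(-\beta\ind_{(0,\infty)})(y)\to F(q,y)
 \quad\text{uniformly on }[0,\bar q]\times\R.
\]
The function $F$ has bounded derivatives of all orders, and
\[
 F_q+\tfrac12F_{yy}=0,\qquad F_y<0,\qquad F(q,-\infty)=0,\qquad F(q,\infty)=-1.
\]
\end{lemma}

Fix such a pair $(\ell,F)$ and define
\[
 \Xi(q)=\sum_{j\geq0}\frac{(\partial_y^{j+1}F(0,0))^2}{j!}\,q^j\in(0,\infty],
 \qquad q\geq0.
\]
For $q\leq\bar q$, the Hermite expansion gives
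$\Xi(q)=\E F_y(q,\sqrt q\,G)^2$. For $0\leq s\leq1$, let $r(s)$ be the
smallest nonnegative solution of
\begin{equation}\label{eq:r}
 r=\alpha\ell^2s\,\Xi(sr).
\end{equation}
With $q_\star=r(1)$, the variance is
\begin{equation}\label{eq:variance}
 \sigma^2(\alpha)=\int_0^{q_\star}\left(\alpha\,\Xi(q)-\frac q{\ell^2}\right)\dd q.
\end{equation}
Appendix~\ref{sec:clt} shows that these solutions exist, that
$0<q_\star\leq1$, and that the integrand is positive and bounded on
$[0,q_\star)$. It also shows that $e'(\alpha)=-F(0,0)$. By
Theorems~\ref{main:clt} and~\ref{main:chaos}, neither $\sigma^2$ nor $r$
depends on the choice of the pair.

\section{Proof of the critical window: main ideas}\label{sec:ideas}

Write $W=\sqrt s\,A+\sqrt{1-s}\,B$, where $A$ and $B$ are independent
standard Gaussian matrices, and let $a_i$ be the rows of $A$. Put
\[
 \overline D_s(A)=\E[D(W)\mid A].
\]
Revealing $W$ along a Brownian motion produces a martingale whose
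quadratic variation has density $s^{-1}\|\nabla\overline D_s\|^2$. The
central limit theorem follows if this density, divided by $n$, is
asymptotically deterministic. Since $\overline D_s$ is analytic in
$\sqrt s$, it suffices to treat small $s$.

\subsection{The center of a nearly minimizing direction}
Let $\rho$ be the conditional mean of a selection given $A$ and a weak
observation of the selection. The observation makes the conditional
covariance small. The interpolation bound then controls the energy in
terms of $|\rho|$ and $A\rho$ alone.

Because $\rho$ is a smooth function of $A$, the vector $A\rho$ splits into
Gaussian cavity fields $h$ and reactions $k$, with
$|k|^2\leq n|\rho|^2$ to leading order. Near-minimality forces equality in
this inequality and in the energy bound. The equality conditions are the
cavity equations. They are contractive for small $s$, so all selections
have the same center $v$.

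\subsection{The cost of one row}
A new row raises the minimum exactly when it is active at every old
minimizer. The minimizers share the center $v$, so the conditional
probability of this event is close to a function $\gamma$ of one cavity
field. This function could still be random, and the limit \eqref{eq:lln}
is too coarse to identify it. We differentiate $\overline D_s$ in two
different rows and compare the two orders of differentiation. This shows
that $\gamma'$ is proportional to the reaction function. A tightness
estimate shows that $\gamma$ rises from zero to one, which fixes the
constant.

\subsection{The location of the window}
The interpolation bound has a polynomial error. The overlap estimate in
its proof also evaluates the effect of adding a row, and restriction to a
random hyperplane can be compared with adding a row that has a quadratic
potential. Telescoping in the dimension gives the converse bound. A small
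change in the mean row then removes the smoothing of the count.

\appendix
\section{Nearly optimal profiles}\label{sec:profiles}

We first note that $e(\alpha)>0$ for $\alpha>2$. By \cite{Wendel}, $m'$
Gaussian rows lie in a common half-space with probability
$\Prob\{\operatorname{Bin}(m'-1,1/2)\leq n-1\}$. This is exponentially
small when $m'/n$ is bounded below by a constant greater than two. For
small $\epsilon$, a union bound over the sets of $\lfloor\epsilon n\rfloor$
discarded rows gives $\Prob\{D_{m,n}\leq\epsilon n\}\to0$.

Completing the square at each step of the recursion gives
\begin{align}
 T_q(\phi+b\,\cdot\,)(y)&=T_q\phi(y+bL(q))+by+\tfrac12b^2L(q),\label{pr:tilt}\\
 T_q(\tfrac\epsilon2(\cdot)^2)(0)&=\frac12\int_q^1\frac{\epsilon\dd t}{1-\epsilon L(t)},
 \qquad \epsilon L(q)<1.\label{pr:quadratic}
\end{align}
The operator $T_q$ is monotone and convex, and it dominates Gaussian
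convolution. Hence \eqref{pr:tilt} shows that $T_q\phi(y)+y^2/(2L(q))$ is
convex in $y$, and that
\begin{equation}\label{pr:shift}
 T_q\phi(y)\geq\E\phi(y+a+\sqrt{1-q}\,G)-\frac{a^2}{2L(q)},\qquad a\in\R.
\end{equation}
The same statements hold for the recursion on a subinterval, with $L$
replaced by the integral of $x$ over that interval.

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
Take $\beta$ large and any profile with value at most $P_*+1$. Put
$\ell(q)=\beta L(q)$ and
$f(q,\cdot)=\beta^{-1}T_q(-\beta\ind_{(0,\infty)})$. The function
$f(q,\cdot)$ is nonincreasing and takes values in $[-1,0]$.

\emph{A priori bounds.}
By \eqref{eq:lln}, $\mathcal E/\beta+\alpha f(0,0)\leq-e(\alpha)/2$. By
\eqref{pr:shift}, $f(0,0)\geq-\Phi_{\rm G}(-a)-a^2/(2\ell(0))$. Taking $a$
large and fixed bounds $\ell(0)$ above. Also
$\alpha\geq\mathcal E/\beta\geq\frac18(1/\ell(1/2)-4/\beta)$, by
restricting the entropy integral to $[1/2,3/4]$. Thus, for a constant
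$C_1$,
\[
 C_1^{-1}\leq\ell(q)\leq C_1,\qquad \beta x(q)\leq2C_1\qquad(0\leq q\leq1/2).
\]
For $y>0$, apply \eqref{pr:quadratic} to the inequality
$-\ind\{t>0\}\leq-1+(t-y)^2/y^2$. For $y<0$, use \eqref{pr:shift} with
$a=0$. This gives
\begin{equation}\label{pr:tails}
 |f(q,y)+\ind\{y>0\}|\leq2/y^2\qquad(y^2\geq4C_1).
\end{equation}

\emph{A lower bound on the slope.}
For $\theta<1/2$, put $\bar f(y)=\E f(\theta,y+\sqrt\theta\,G)$. Cut
$[\theta,1/2]$ into intervals on which $\beta x$ has values
$\nu_1\leq\dots\leq\nu_N$. Let $f_0,\dots,f_N$ be the values of $f$ at
their endpoints along a Brownian path started from $y$ at time $\theta$.
Differentiating the recursion expresses $f_y(\theta,y)$ as the expectation
of $f_y(1/2,\cdot)$ at the end of the path, with weight
$\exp\sum_i\nu_i(f_i-f_{i-1})$. Summation by parts bounds the exponent
below by $-\nu_N\geq-2C_1$. Therefore
\[
 -\bar f'(0)\geq e^{-2C_1}\E[-f_y(1/2,G/\sqrt2)]\geq c_1>0.
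\]
The last bound holds because, by \eqref{pr:tails}, $f(1/2,\cdot)$ falls by
at least $1/2$ on a fixed interval. The constant $c_1$ does not depend on
$\theta$ or $\beta$.

\emph{Removing the bottom of the profile.}
Let $M=\int_0^\theta\beta x\leq2C_1\theta$. Take $\theta$ so small that
$2C_1^2\theta\leq1$ and $2C_1^2\theta\leq\alpha c_1^2$. If $M>0$, replace
$x$ by zero on $[0,\theta)$. This raises $\mathcal E/\beta$ by at most
$\theta MC_1^2/2$, and it changes $f(0,0)$ to $\bar f(0)$. Since
$\bar f''\geq-C_1\geq-1/M$, inequality \eqref{pr:shift} on $[0,\theta]$
shows that the old value was at least
\[
 \sup_a\{\bar f(0)+a\bar f'(0)-a^2/M\}\geq\bar f(0)+Mc_1^2/4.
\]
The functional therefore does not increase. Call the resulting profile
$x_\beta$, and put $\bar q=\theta/2$.

By Helly's theorem and \eqref{pr:tails}, along a subsequence
$\ell(\theta)$ converges and $f(\theta,\cdot)-f_\infty\to0$ in $L^1(\R)$,
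where $f_\infty$ is nonincreasing with limits $0$ and $-1$. The function
$F(q,y)=\E f_\infty(y+\sqrt{\theta-q}\,G)$ has the stated properties.
\end{proof}

Along this sequence,
\begin{equation}\label{pr:entropy}
 \mathcal E(x_\beta)/\beta\longrightarrow\mathcal E_\infty:=-e(\alpha)-\alpha F(0,0).
\end{equation}

\section{The interpolation bound}\label{sec:interpolation}

\subsection{Hierarchical fields and overlap concentration}
Let $K$ be a perfect square of order $n^{1/25}$, and put $x_j=j/K$.
Consider independent variables assigned to levels $0,\dots,K$. Level $K$
contains a vector $u$ with law $\mu_N$, and all other variables are
standard Gaussian. In this appendix $N=n$; Appendix~\ref{sec:location}
also uses $N<n$. For $j<K$, level $j$ contains a vector $g_j\in\R^N$. Let
\[
 X_K=\mathcal H+\zeta\cdot u,\qquad
 \zeta=\sqrt n\sum_{j<K}b_jg_j,\qquad
 X_{j-1}=\frac1{x_j}\log\E_je^{x_jX_j},\qquad \overline X(b)=\E X_0.
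\]
Here $b_j>0$, the term $\mathcal H$ does not involve the $g_j$, and $\E_j$
integrates level $j$. Let $\Q$ be the probability measure with density
\[
 \prod_{j=1}^Ke^{x_j(X_j-X_{j-1})}=\exp\Bigl\{X_K-\frac1K\sum_{l<K}X_l\Bigr\}.
\]
It leaves the law of level zero unchanged. Write $\langle\cdot\rangle_l$
for its conditional expectation given levels $0,\dots,l$, with
$\langle\cdot\rangle_{-1}=\Q$. Superscripts $1,2$ inside this bracket
denote conditionally independent copies. Put
\[
 u_l=\langle u\rangle_l,\qquad R_l=\Q|u_l|^2,\qquad
 S_j=\frac{g_j\cdot u}{\sqrt n\,b_j}\quad(j<K),\qquad S_K=1.
\]
If $\nabla$ denotes differentiation with respect to a shift of $\zeta$,
the recursion gives
\begin{equation}\label{in:hessian}
 \nabla X_l=u_l,\qquad
 \nabla^2X_l=\sum_{i>l}x_i\langle(u_i-u_{i-1})^{\otimes2}\rangle_l
 \succeq x_{l+1}\langle(u-u_l)^{\otimes2}\rangle_l.
\end{equation}
Gaussian integration by parts in $g_j$ gives
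\begin{equation}\label{in:mean}
 \langle S_j\rangle_{j-1}=1-\frac1K\sum_{j\leq l<K}\langle|u_l|^2\rangle_{j-1},
 \qquad \partial_{b_j}\overline X=nb_j\Q S_j\in[0,nb_j].
\end{equation}

\begin{lemma}\label{in:overlap}
If $\Q|S_j-\Q S_j|\leq1/K$ for every $j$, then
\[
 \frac1K\sum_{l<K}\Q\langle|u^1\cdot u^2-R_l|\rangle_l\leq CK^{-1/4}.
\]
\end{lemma}
\begin{proof}
Let $\Theta$ be either $|u_l|^2$ or $\Delta X_l$. Both take values in
$[0,1]$. Integration by parts in $g_l$, together with \eqref{in:mean} at
level $l+1$, gives
\[
 \Q[u_l\cdot\nabla\Theta]=\Q[\Theta(S_l-S_{l+1}+|u_l|^2/K)].
\]
Since $\Q S_{l+1}-\Q S_l=R_l/K$, this is at most $3/K$ in absolute value.

By \eqref{in:hessian}, $\nabla|u_l|^2=\langle\theta u\rangle_l$, where
$\theta=2\sum_{i>l}x_i(u_i-u_{i-1})\cdot u_l$. We have $\Q\theta=0$, and
summation by parts gives $|\theta|\leq4$. Integrating
$g_l\cdot\nabla|u_l|^2$ by parts yields
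\[
 \Q\bigl[\Delta|u_l|^2+x_lu_l\cdot\nabla|u_l|^2\bigr]=\Q[\theta S_l]\leq4/K.
\]
The identity
$\|\nabla^2X_l\|^2=\frac12\Delta|u_l|^2-u_l\cdot\nabla\Delta X_l$ now
gives $\Q\|\nabla^2X_l\|^2\leq7/K$. If $\Sigma_l$ is the conditional
covariance of $u$ at level $l$, then
\[
 \langle(u^1\cdot u^2-|u_l|^2)^2\rangle_l
 =\|\Sigma_l\|^2+2u_l\cdot\Sigma_lu_l\leq3\|\Sigma_l\|.
\]
By \eqref{in:hessian},
$\Q\langle|u^1\cdot u^2-|u_l|^2|\rangle_l\leq Cx_{l+1}^{-1/2}K^{-1/4}$.
The average of this bound over $l$ is $O(K^{-1/4})$.

It remains to compare $|u_l|^2$ with $R_l$. Split the levels below $K$
into blocks $I=\{j,\dots,j'-1\}$ of length $\sqrt K$. By \eqref{in:mean},
\[
 Y_I:=K^{-1/2}\sum_{l\in I}\langle|u_l|^2\rangle_{j-1}
 =\sqrt K\,\langle S_{j'}-S_j\rangle_{j-1},
\]
so $\Q|Y_I-\Q Y_I|\leq2K^{-1/2}$. Put $\delta_I=R_{j'-1}-R_{j-1}$. For
$l\in I$, the martingale property gives
$\Q\bigl||u_l|^2-|u_{j-1}|^2\bigr|\leq2\sqrt{\delta_I}$. Hence
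$\Q\bigl||u_l|^2-R_l\bigr|\leq8\sqrt{\delta_I}+2K^{-1/2}$. Average over
the blocks and use $\sum_I\delta_I\leq1$.
\end{proof}

We verify the hypothesis by a secant estimate. Let $Y_l$ be the change in
$X_l$ when $b_j$ is replaced by $b_j+\delta$, so that
$Y_K=\delta nb_jS_j$. Then
$Y_{l-1}=x_l^{-1}\log\langle e^{x_lY_l}\rangle_{l-1}$. Jensen's inequality
gives $\langle e^{(Y_K-Y_0)/K}\rangle_0\leq1$, and hence
$\Q(Y_K-Y_0)_+\leq K$. For all real $a$ and $\delta$, it follows that
\begin{equation}\label{in:secant}
 nb_j\,\Q[\delta(S_j-a)]_+
 \leq[\overline X(b+\delta\mathbf e_j)-\overline X(b)-\delta nb_ja]_+
      +\sqrt{\Var Y_0}+K.
\end{equation}

Finally, let $0=q_{-1}\leq q_0\leq\dots\leq q_K=1$. Suppose that
$\mathcal H$ depends on $t\in[0,1]$ only through a sum
$\sum_i\phi_i(y_i)$, where
\begin{equation}\label{in:rows}
 y_i=\sqrt t\,w_i\cdot u+\sqrt{1-t}\sum_{j=0}^K\sqrt{q_j-q_{j-1}}\,z_{ij}.
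\end{equation}
The row $w_i$ is at level zero and $z_{ij}$ is at level $j$. Lipschitz
potentials may be assumed smooth, by uniform approximation. On integrating
by parts, the one-replica terms cancel because $|u|^2=q_K=1$, and we get
\begin{equation}\label{in:derivative}
 \partial_t\overline X_t=-\frac1{2K}\sum_{l<K}
 \Q\Bigl\langle(u^1\cdot u^2-q_l)\sum_i\phi_i'(y_i^1)\phi_i'(y_i^2)\Bigr\rangle_l.
\end{equation}
At $t=0$ these rows contribute exactly $\sum_iT_0\phi_i(0)$, for the
profile equal to $x_j$ on $[q_{j-1},q_j)$.

\subsection{The bound for unequal row potentials}

\begin{proposition}\label{in:bound}
Let $\Lambda\geq1$. Suppose that $\sum_{i\leq m}\Lip(\phi_i)^2\leq\Lambda^2n$
and that $p\in\R^n$ has $|p|\leq\Lambda$. For every profile $x$,
\[
 \E\log\int e^{\sum_i\phi_i(w_i\cdot u)+np\cdot u}\dd\mu_n(u)
 \leq n\mathcal E(x)+\frac n2L(0)|p|^2+\sum_iT_0\phi_i(0)+C\Lambda^2n^{1-c}.
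\]
The constants do not depend on $x$, $\Lambda$, $p$ or the potentials.
\end{proposition}
\begin{proof}
The inequality is immediate with error $C\Lambda n$, so we may assume
$\Lambda\leq K$. Round $x$ up to a multiple of $1/K$, and set it equal to
one on $[1-1/K,1]$. This does not increase $\mathcal E$, and it changes
$x$ by at most $2/K$ in $L^1$. The row term $T_0\phi_i(0)$ is
$\frac12\Lip(\phi_i)^2$-Lipschitz in this norm \cite{Guerra}; see also
\cite[Appendix G.2]{Xie}. The rounding thus costs at most
$2\Lambda^2n/K$. We may now suppose that $x=x_j$ on $[q_{j-1},q_j)$, with
$q_{K-1}\leq1-1/K$.

By rotation invariance we may replace $np\cdot u$ by
$\sqrt n|p|\,g\cdot u$, where $g$ is a Gaussian vector at level zero. The
error is $O(\Lambda\sqrt n)$. Take
$\mathcal H=\sum_i\phi_i(y_i)+\sqrt n|p|\,g\cdot u$, and put
\[
 c_j=1-\frac1K\sum_{j\leq l<K}q_l,\qquad
 \mathcal V(t,b)=\frac{\overline X_t(b)}n-\frac12\sum_jc_jb_j^2+\frac1{K^2}\sum_j\log b_j.
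\]
Note that $c_0=L(0)$ and $x_j+K^{-2}\leq c_j\leq1$. Since
$\zeta\cdot u\leq\sqrt n\sum_jb_j|g_j|$, Gaussian concentration of
$|g_j|$ gives
\[
 0\leq\overline X_t(b)-\overline X_t(0)\leq n\sum_j(b_j+x_jb_j^2/2).
\]
Comparison with the point $b_j\equiv1/K$ shows that $\mathcal V(t,\cdot)$
attains its maximum, and that every maximizer has $b_j\leq CK^3$. At a
maximizer, \eqref{in:mean} gives
\begin{equation}\label{in:stationary}
 \frac1K\sum_{j\leq l<K}(R_l-q_l)=c_j-\Q S_j=\frac1{(Kb_j)^2}>0.
\end{equation}
In particular $b_j\geq1/K$.

For $\delta>0$, maximality implies
$\overline X_t(b+\delta\mathbf e_j)-\overline X_t(b)\leq\delta nb_j\Q S_j+n\delta^2$.
The Gaussian Poincar\'e inequality gives $\Var Y_0\leq CK^6n$ for
$\delta\leq1$. Apply \eqref{in:secant} with $a=\Q S_j$ and
$\delta=n^{-1/4}$. For large $n$ we obtain
$\Q|S_j-\Q S_j|\leq CK^4n^{-1/4}\leq1/K$. Lemma~\ref{in:overlap} and
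\eqref{in:derivative} now show that, at every maximizer,
\[
 \partial_t\mathcal V\leq-\frac1{2Kn}\sum_{l<K}(R_l-q_l)
 \sum_i\Q\langle\phi_i'(y_i)\rangle_l^2+C\Lambda^2K^{-1/4}.
\]
The inner sum is nonnegative and nondecreasing in $l$. By summation by
parts and \eqref{in:stationary}, the first term is nonpositive. The
maximizers lie in a fixed compact set, so $\max_b\mathcal V(t,b)$ is
Lipschitz in $t$, with derivative at most $C\Lambda^2K^{-1/4}$ almost
everywhere.

At $t=1$, the choice $b_j\equiv1/K$ bounds the maximum below by
$\overline X_1(0)/n-C(\log K)/K$. At $t=0$ the rows and the sphere
separate. Put $a_l=|p|^2+\sum_{j\leq l}b_j^2$. The spherical endpoint
inequality \cite[Lemma E.1]{Xie}, with the explicit error displayed in its
proof, bounds the spherical part of $\overline X_0(b)/n$ by
\[
 \mathcal E(x)+\frac12\Bigl(a_{K-1}-\frac1K\sum_{l<K}q_la_l\Bigr)
 +\frac{C\log(n+a_{K-1})}n.
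\]
That lemma allows repeated $q_l$, and its cascade average equals our
recursion by \cite[Lemma B.2]{Xie}. The expression in parentheses is
$c_0|p|^2+\sum_jc_jb_j^2$. At a maximizer the barrier is at most
$C(\log K)/K$. Comparing the two endpoints proves the proposition.
\end{proof}

A spherical cap of radius $1/\beta$ has measure at least $(3\beta)^{-n}$
for $\beta\geq2$. Let $\mathcal U(u)=\sum_i\phi_i(w_i\cdot u)+np\cdot u$
be as in the proposition. Integrating over the cap around its maximizer
gives
\begin{equation}\label{in:cap}
 \E\max_u\mathcal U\leq\frac1\beta\E\log\int e^{\beta\mathcal U}\dd\mu_n
 +\frac{Cn(\Lambda+\log\beta)}\beta.
\end{equation}
Put $\psi_\delta(y)=-\min\{1,y_+/\delta\}$, so that
$-\ind\{y>0\}\leq\psi_\delta(y)\leq-\ind\{y>\delta\}$.

\begin{corollary}\label{in:zero}
Fix $\delta>0$ and $\Lambda<\infty$. Uniformly over $q\in[0,\bar q]$,
$y,\lambda\in\R^m$ with $|\lambda|\leq\Lambda\sqrt n$, and
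$|p|\leq\Lambda$,
\begin{multline*}
 \E\max_{|u|^2=1-q}\Bigl\{\sum_i\psi_\delta(y_i+w_i\cdot u)
       -\lambda\cdot Wu+np\cdot u\Bigr\}\\
 \leq n\mathcal E_\infty-\frac{nq}{2\ell}+\frac\ell2(n|p|^2+|\lambda|^2)
      +\sum_iF(q,y_i-\ell\lambda_i)+C_0\delta n+o(n).
\end{multline*}
The constant $C_0$ does not depend on $\delta$ or $\Lambda$.
\end{corollary}
\begin{proof}
Rescale $u$ to the unit sphere. Apply \eqref{in:cap} and
Proposition~\ref{in:bound} with the profile $t\mapsto x_\beta(q+(1-q)t)$.
If $L$ belongs to $x_\beta$, the new profile has integral $L(0)/(1-q)$ and
entropy
\[
 \mathcal E(x_\beta)-\frac q{2L(0)}-\frac12\log(1-q).
\]
By \eqref{pr:tilt}, the $i$th row term divided by $\beta$ is at most
\[
 \beta^{-1}T_q(-\beta\ind_{(0,\infty)})(y_i-\beta L(0)\lambda_i-\delta)
 +\tfrac12\beta L(0)\lambda_i^2.
\]
Let $n\to\infty$, and then let $\beta\to\infty$ along the sequence of
Lemma~\ref{lem:profile}. The shift by $\delta$ costs at most $C_0\delta n$
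because $F_y$ is bounded.
\end{proof}

\section{The center of a nearly minimizing direction}\label{sec:center}

Fix $0<s\leq\bar q$ and write $W=\sqrt s\,A+\sqrt{1-s}\,B$. In this
appendix and the next, derivatives are taken in $A$, and constants may
depend on $s$ unless we say otherwise. Let $\xi$ be a scalar or vector
function of $W$ and of independent randomness. Integration by parts in $B$
and Bessel's inequality give the pointwise bound
\begin{equation}\label{ce:smooth}
 \|\nabla\E[\xi\mid A]\|^2+\|\nabla^2\E[\xi\mid A]\|^2\leq C\,\E[|\xi|^2\mid A].
\end{equation}

\subsection{An energy bound in terms of the mean}
For $|\rho|\leq1$ and $k\in\R^m$, put
\[
 \Omega(\rho,k)=\frac{|k|^2-n|\rho|^2}{2\ell}
 +\sum_{i=1}^m\bigl\{F\bigl(s|\rho|^2,\sqrt s(a_i\cdot\rho-k_i)\bigr)-F(0,0)\bigr\}.
\]
Call the law of a pair $(B',u)\in\R^{m\times n}\times S^{n-1}$
\emph{admissible} if the law of $B'$ has relative entropy at most
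$\sqrt n$ with respect to that of $B$. Write $\E'$ for expectation under
such a law, with $A$ held fixed.

\begin{lemma}\label{ce:energy}
For every $\eta>0$ there is $\epsilon>0$ such that, with probability
tending to one, $A$ has the following property. For every admissible law
with $\Cov(u)\preceq\epsilon I$ and every $k\in\R^m$,
\[
 ne(\alpha)-\E'H_{\sqrt sA+\sqrt{1-s}B'}(u)\leq\Omega(\E'u,k)+\eta n.
\]
\end{lemma}
\begin{proof}
The claim is trivial unless $|k|\leq C\sqrt n$. Fix $\delta$ with
$C_0\delta\leq\eta/4$. The constants below may depend on $\delta$, but not
on $\epsilon$. For deterministic $|\rho|\leq1$ and
$|y|,|\lambda|\leq C\sqrt n$, put $r=|\rho|^2$ and
\begin{align*}
 J(A,B,u)&=\sum_i\psi_\delta\bigl(y_i+[\sqrt sA(u-\rho)+\sqrt{1-s}\,Bu]_i\bigr)
            -\sqrt s\,\lambda\cdot A(u-\rho),\\
 \Gamma&=n\mathcal E_\infty-\frac{nr}{2\ell}+\frac{s\ell}2|\lambda|^2
            +\sum_iF(sr,y_i-s\ell\lambda_i).
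\end{align*}
Let $\Psi(A)$ be the supremum of $\E'J(A,B',u)$ over admissible laws with
$\E'(u-\rho)^{\otimes2}\preceq2\epsilon I$.

\emph{The mean of $\Psi$.}
Write $\rho=\sqrt r\,\hat\rho$ with $|\hat\rho|=1$. Let $M(A,B)$ be the
maximum of $J$ on the slice $\{u\in S^{n-1}:(u-\rho)\cdot\hat\rho=0\}$.
A unit vector $u$ is within $C|(u-\rho)\cdot\hat\rho|^{1/2}$ of this
slice. By Talagrand's transportation inequality~\cite{Talagrand}, $B'$ can
be coupled to $B$ so that $\E\|B'-B\|^2\leq2\sqrt n$. The function $J$ is
$C\sqrt n$-Lipschitz in $B$ and
$C\sqrt n(\|A\|_\op+\|B\|_\op)$-Lipschitz in $u$. Therefore
\[
 \E\Psi\leq\E M+C\epsilon^{1/4}n+o(n).
\]

Define matrices $\widehat W$ and $W''$ by
\[
 \widehat W=\sqrt sA+\sqrt{1-s}\,B,\qquad
 W''=\sqrt{1-s}\,A-\sqrt s\,B\qquad\text{on }\hat\rho^\perp,
\]
and by $\widehat W\hat\rho=B\hat\rho$, $W''\hat\rho=0$. They are
independent, and $\widehat W$ is standard Gaussian. For $u$ in the slice,
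put $\hat u=u-\rho+\sqrt{1-s}\,\rho$. Then $|\hat u|^2=1-sr$ and
$\rho\cdot\hat u=\sqrt{1-s}\,r$. Since
$\sqrt sA=s\widehat W+\sqrt{s(1-s)}\,W''$ on $\hat\rho^\perp$,
\[
 J=\sum_i\psi_\delta(y_i+[\widehat W\hat u]_i)-s\lambda\cdot\widehat W\hat u
   +np\cdot\hat u-\frac{n(1-s)r}\ell+s\sqrt{1-s}\,\lambda\cdot B\rho,
\]
where
\[
 p=\frac{\sqrt{1-s}}\ell\,\rho-\frac{\sqrt{s(1-s)}}n\,(W'')^{\mathsf T}\lambda.
\]
The last term in $J$ is centered and does not depend on $u$. The vector
$p$ is bounded outside an exponentially unlikely event. Its two parts are
orthogonal, so $n\E|p|^2\leq n(1-s)r/\ell^2+s(1-s)|\lambda|^2$. Apply
Corollary~\ref{in:zero} conditionally on $W''$, with $q=sr$ and with
$s\lambda$ in place of $\lambda$. Collecting terms gives
$\E M\leq\Gamma+C_0\delta n+o(n)$.

\emph{Uniformity.}
For every matrix $A_1$, the laws defining $\Psi$ satisfy
$\E'|A_1(u-\rho)|^2\leq2\epsilon\|A_1\|^2$. Thus $\Psi$ is
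$C\sqrt{\epsilon n}$-Lipschitz, and
\[
 \Prob\{\Psi>\E\Psi+\eta n/4\}\leq e^{-c\eta^2n/\epsilon}.
\]
Take a $\sqrt\epsilon$-net of the triples
$(\rho,y/\sqrt n,\lambda/\sqrt n)$ with at most $e^{Cn\log(1/\epsilon)}$
points. For small $\epsilon$, a union bound applies to the whole net.

Work on the resulting event and on $\{\|A\|_\op\leq C\sqrt n\}$. Given a
law and a vector $k$ as in the statement, set $\rho=\E'u$,
$y=\sqrt sA\rho$ and $\lambda=k/(\sqrt s\,\ell)$. The linear term in $J$
then has mean zero, so $\E'J\geq-\E'H$. Also
$\Gamma=\Omega(\rho,k)-ne(\alpha)+o(n)$ by \eqref{pr:entropy}. Moving to
the nearest net point changes $\E'J$ and $\Gamma$ by at most
$C\sqrt\epsilon\,n$, and the given law is allowed in the definition of
$\Psi$ at that point. Taking $\epsilon$ small finishes the proof.
\end{proof}

\subsection{Cavity fields and reactions}
Let $Y$ be independent of $A$. Let $\rho=\rho(A,Y)$ take values in the
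unit ball of $\R^n$ and be smooth in $A$. Call it \emph{regular} if
$\E\|\nabla\rho\|^2+\E\|\nabla^2\rho\|^2\leq n^{o(1)}$. Let $\rho^{(i)}$
be its average over the row $a_i$, and define
\[
 h_i=a_i\cdot\rho^{(i)},\qquad
 k_i=\sum_{j=1}^n\frac{\partial\rho_j}{\partial A_{ij}}.
\]
Both $h$ and $k$ are linear in $\rho$.

\begin{lemma}\label{ce:fields}
Let $\rho$ be regular and let $\varphi$ be bounded and Lipschitz. For
large $n$, outside an event of probability $n^{-c}$, each of the following
is at most $n^{-c}$:
\[
 \frac{|A\rho-h-k|}{\sqrt n},\qquad
 \frac{|k|}{\sqrt n}-|\rho|,\qquad
 \Bigl|\frac1m\sum_i\varphi(|\rho|^2,h_i)-\E_G\varphi(|\rho|^2,|\rho|G)\Bigr|.
\]
\end{lemma}
\begin{proof}
We use the standard bound
$\E(a\cdot\phi-\operatorname{div}\phi)^2\leq\E|\phi|^2+\E\|\nabla\phi\|^2$
for a vector field $\phi$ of a standard Gaussian vector $a$. The
Poincar\'e inequality gives
$\sum_i\E|\rho-\rho^{(i)}|^2\leq\E\|\nabla\rho\|^2$. Applying the first
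bound to $\rho-\rho^{(i)}$ in row $i$ yields
$\E|A\rho-h-k|^2\leq2\E\|\nabla\rho\|^2$. This proves the first claim.

The adjoint of $\rho\mapsto k$ sends an $\R^m$-valued function $\phi$ to
the vector of its Gaussian divergences in the $n$ columns of $A$. The mean
square norm of that vector is at most $n\E|\phi|^2+\E\|\nabla\phi\|^2$,
which equals $(n+j)\E|\phi|^2$ on the $j$th Wiener chaos. The map
$\rho\mapsto k$ lowers the chaos degree by one. Summing over degrees gives
\begin{equation}\label{ce:bessel}
 \E|k|^2\leq n\E|\rho|^2+\E\|\nabla\rho\|^2.
\end{equation}
Put $\Theta=\min\{1,(|k|/\sqrt n-|\rho|)_+\}$. Since
$\|\nabla k\|^2\leq n\|\nabla^2\rho\|^2$, we have
$\E\|\nabla\Theta\|^2\leq n^{o(1)}$. The reaction vector of $\Theta\rho$
differs from $\Theta k$ by at most $\|\nabla\Theta\|$ in norm. Applying
\eqref{ce:bessel} to $\Theta\rho$ gives
\[
 \E\Theta^4\leq\E\Theta^2(|k|^2/n-|\rho|^2)\leq n^{-1/2+o(1)},
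\]
which proves the second claim.

Finally, put
$\xi_i=\varphi(|\rho^{(i)}|^2,h_i)-\E_G\varphi(|\rho^{(i)}|^2,|\rho^{(i)}|G)$.
Its average over $a_i$ is zero. For $j\ne i$, replace $\rho^{(j)}$ in
$\xi_j$ by its average over $a_i$. The result does not depend on $a_i$,
and it is within $C\|\rho-\rho^{(i)}\|_{L^2}$ of $\xi_j$ in $L^2$. Hence
$|\E\xi_i\xi_j|\leq C\|\rho-\rho^{(i)}\|_{L^2}$, and
$\E(m^{-1}\sum_i\xi_i)^2\leq n^{-1/2+o(1)}$. Replacing $|\rho^{(i)}|$ by
$|\rho|$ in the average costs $n^{-1/2+o(1)}$ in $L^1$.
\end{proof}

\subsection{Uniqueness of the center}
The function $\Xi$ is positive and Lipschitz on $[0,\bar q]$. For small
$s$, the right side of \eqref{eq:r} is therefore a contraction of $[0,1]$,
with a unique fixed point $r=r(s)>0$. Put
\[
 \kappa(h)=\sqrt s\,\ell\,F_y(sr,\sqrt s\,h),
\]
and let $\kappa$ act on vectors coordinatewise.

\begin{proposition}\label{ce:unique}
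There is $s_0>0$ such that the following holds for $0<s\leq s_0$. Let $u$
and $u'$ be selections, let $v=\E[u\mid A]$ and $v'=\E[u'\mid A]$, and let
$h$ be the vector of cavity fields of $v$. Then, in probability,
\[
 \|\Cov(u\mid A)\|_\op\to0,\quad |v-v'|\to0,\quad |v|^2\to r,\quad
 \frac{|Av-h-\kappa(h)|}{\sqrt n}\to0.
\]
\end{proposition}
\begin{proof}
\emph{Localization.}
Let $Y=tu+\sqrt t\,g$, with $g$ an independent standard Gaussian vector,
and put $\rho=\E[u\mid A,Y]$. The localization identity \cite{Eldan,EAM}
states that
\[
 \frac{\mathrm d}{\mathrm dt}\E|\rho|^2=\E\|\Cov(u\mid A,Y)\|^2.
\]
We may thus choose $t\leq\sqrt{\log n}$ so that the right side tends to
zero. The mutual information of $B$ and $Y$ given $A$ is at most $t/2$.
Hence the conditional law of $(B,u)$ given $(A,Y)$ is admissible with
probability tending to one. Since $u$ is a selection,
Lemma~\ref{ce:energy} gives
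\begin{equation}\label{ce:infimum}
 \inf_{\tilde k\in\R^m}\Omega(\rho,\tilde k)\geq-o_{\Prob}(n).
\end{equation}

Let $\E_0$ refer to the law under which $Y\sim N(0,tI)$ is independent of
everything else, and put $\omega=e^{Y\cdot u-t/2}$. The true law of
$(A,Y)$ has density $Z=\E_0[\omega\mid A,Y]$, and
$\rho=\E_0[\omega u\mid A,Y]/Z$. Every fixed positive or negative moment
of $\omega$ and $Z$ is at most $e^{Ct}=n^{o(1)}$. By \eqref{ce:smooth} and
the quotient rule, $\rho$ is regular under $\E_0$. The exceptional event
in Lemma~\ref{ce:fields} has probability $o(1)$ under the true law, by
Cauchy--Schwarz.

\emph{The cavity equations.}
Let $h,k$ belong to $\rho$. Since $\E F(q,\sqrt q\,G)=F(0,0)$,
Lemma~\ref{ce:fields} gives
\[
 \Omega(\rho,k)=\frac{|k|^2-n|\rho|^2}{2\ell}+o_{\Prob}(n)\leq o_{\Prob}(n).
\]
Compare this with \eqref{ce:infimum}. We obtain
\begin{equation}\label{ce:equality}
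 |k|^2=n|\rho|^2+o_{\Prob}(n),
\end{equation}
and $k$ minimizes $\Omega(\rho,\cdot)$ up to $o_{\Prob}(n)$. This function
has a bounded Hessian, so its gradient at $k$ has norm
$o_{\Prob}(\sqrt n)$. Equivalently,
\[
 \sum_i\bigl(k_i-\sqrt s\,\ell F_y(s|\rho|^2,\sqrt s\,h_i)\bigr)^2=o_{\Prob}(n).
\]
Together with \eqref{ce:equality} and Lemma~\ref{ce:fields}, this gives
$|\rho|^2=\alpha\ell^2s\,\Xi(s|\rho|^2)+o_{\Prob}(1)$. Consequently
\begin{equation}\label{ce:cavity}
 |\rho|^2=r+o_{\Prob}(1),\qquad |k-\kappa(h)|=o_{\Prob}(\sqrt n).
\end{equation}

\emph{Contraction.}
Construct $Y',\rho',h',k'$ from $u'$, and couple $Y$ and $Y'$ to be
independent given $A$. The density $ZZ'$ has second moment $n^{o(1)}$, so
Lemma~\ref{ce:fields} applies to $(\rho+\rho')/2$ as well. It gives
$|k+k'|^2\leq n|\rho+\rho'|^2+o_{\Prob}(n)$. By \eqref{ce:equality} and
the parallelogram law,
\[
 n|\rho-\rho'|^2\leq|k-k'|^2+o_{\Prob}(n).
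\]
On the other hand, $\kappa$ is $C_2s$-Lipschitz with $C_2$ independent of
$s$. Thus \eqref{ce:cavity} and Lemma~\ref{ce:fields} give
\[
 |k-k'|\leq C_2s\bigl(\|A\|_\op|\rho-\rho'|+|k-k'|\bigr)+o_{\Prob}(\sqrt n).
\]
With probability tending to one, $\|A\|_\op\leq(2+\sqrt\alpha)\sqrt n$.
For $s\leq s_0$, with $s_0$ small, the last two inequalities force
$\E|\rho-\rho'|^2\to0$.

Averaging over $Y'$ gives $\E|\rho-v'|^2\to0$, and then
$\E|v-v'|^2\to0$. The case $u'=u$ and the law of total covariance give
$\|\Cov(u\mid A)\|_\op\to0$. We may therefore repeat the first two steps
with $t=0$ and $\rho=v$. Then \eqref{ce:cavity} and
Lemma~\ref{ce:fields} give the remaining claims.
\end{proof}

\section{The cost of one row}\label{sec:row}

Let $W^-$ be $W$ without its first row, and let $\mathcal M$ be the set of
minimizers of $H_{W^-}$. It is compact, since the count is lower
semicontinuous. With $\xi(w)=\min_{u\in\mathcal M}w\cdot u$, we have
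\begin{equation}\label{ro:increment}
 D(W)=D(W^-)+\ind\{\xi(w_1)>0\}.
\end{equation}
When we need one minimizer of a count, we take the lexicographically
smallest. This choice is invariant under permutations of the rows.

\begin{lemma}\label{ro:tight}
The variables $\xi(w_1)$ are tight as $n\to\infty$, and
$\Prob\{|\xi(w_1)|\leq\delta\}\leq C\delta$ for all $\delta>0$.
\end{lemma}
\begin{proof}
The second claim holds for any set of unit vectors, by an argument from
\cite{CCK}. For finitely many distinct unit vectors $u_j$, the density of
$\max_jw\cdot u_j$ at $t$ is the standard normal density times
\[
 \sum_j\Prob\{w\cdot u_i\leq t\text{ for all }i\mid w\cdot u_j=t\}.
\]
This factor is nondecreasing in $t$, so it is at most
$1/\Phi_{\rm G}(-t)$. The density is therefore bounded on $[-2,2]$ by a
universal constant. Approximate $\mathcal M$ by finite sets.

Given $W^-$, the function $\xi$ is $1$-Lipschitz and has mean
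$-\mathsf w$, where $\mathsf w\geq0$ is the Gaussian width of
$\mathcal M$. It suffices to prove that $\mathsf w$ is tight. Append a
Gaussian matrix $\widetilde W$ with a fixed number $j$ of rows to $W^-$.
Given $W^-$, Chevet's inequality and Gaussian concentration give
\[
 \max_{u\in\mathcal M}|\widetilde Wu|\leq\mathsf w+\sqrt j+O_{\Prob}(1),\qquad
 \max_{u\in\mathcal M}\frac{-\ind\cdot\widetilde Wu}{\sqrt j}\geq\mathsf w-O_{\Prob}(1),
\]
where $\ind$ is the all-ones vector and the errors are uniform in
$\mathcal M$. If $\mathsf w$ is large, the second maximizer has
$\widetilde Wu$ nearly parallel to $-\ind$. Hence there is a constant
$C_j$ such that, when $\mathsf w>C_j$, the new rows leave the minimum
unchanged with conditional probability at least $1/2$.

If the minimum is unchanged, none of the new rows is active at the chosen
minimizer of the enlarged system. Given its size, the active set of that
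minimizer is a uniformly random set of rows. By \eqref{eq:lln},
\[
 \limsup_n\Prob\{\mathsf w>C_j\}\leq2(1-e(\alpha)/\alpha)^j.
\]
Since $e(\alpha)>0$, letting $j\to\infty$ proves tightness.
\end{proof}

\begin{proposition}\label{ro:gradient}
For $0<s\leq s_0$,
\[
 \frac1n\|\nabla\overline D_s\|^2\longrightarrow\frac{r(s)^2}{\ell^2}
 \quad\text{in }L^1.
\]
Moreover, $d(m,n)-d(m-1,n)\to-F(0,0)$.
\end{proposition}
\begin{proof}
Let $v$ be the conditional mean of the chosen minimizer given $A$. It is a
symmetric function of the rows. Let $\mathcal G$ be generated by
$a_3,\dots,a_m$. Symmetry, \eqref{ce:smooth} and the Poincar\'e inequality
give $\E|v-\E[v\mid\mathcal G]|^2\leq C/m$. Let $\bar v$ be
$\E[v\mid\mathcal G]$ rescaled to length $\sqrt r$, with a fixed choice if
it vanishes. Put $\bar h_i=a_i\cdot\bar v$ for $i=1,2$. These are
independent $N(0,r)$ variables, independent of $\mathcal G$, and each is
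within $o(1)$ of the cavity field $h_i$ of $v$ in $L^2$. By
Proposition~\ref{ce:unique}, symmetry and the moment bounds for
$\|A\|_\op$,
\begin{equation}\label{ro:reaction}
 |v-\bar v|\to0,\qquad a_i\cdot v-\bar h_i-\kappa(\bar h_i)\to0
 \qquad\text{in }L^2,\quad i=1,2.
\end{equation}

\emph{Reduction to one variable.}
Put
\[
 g(A)=\Prob\{\xi(w_1)>0\mid A\},\qquad
 \gamma(h)=\E[g\mid\bar h_1=h,\mathcal G].
\]
By \eqref{ro:increment}, $\nabla_{a_1}\overline D_s=\nabla_{a_1}g$. The
random function $\gamma$ takes values in $[0,1]$. By \eqref{ce:smooth},
its first two derivatives, and those of $g$, are bounded by a constant.

Let $\chi_\delta$ be a smooth step function with values in $[0,1]$ that
agrees with $\ind_{(0,\infty)}$ outside $[-\delta,\delta]$. Put
$g_\delta=\E[\chi_\delta(\xi(w_1))\mid A]$. Lemma~\ref{ro:tight} gives
$\E(g-g_\delta)^2\leq C\delta$. Almost surely $u^*=\nabla\xi(w_1)$ exists
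and belongs to $\mathcal M$. It satisfies $H_W(u^*)\leq D(W)+1$, so it is
a selection. We have
\[
 \nabla_{a_1}g_\delta=\sqrt s\,\E[\chi_\delta'(\xi(w_1))u^*\mid A].
\]
The component of this vector orthogonal to $\bar v$ has norm at most
\[
 C_\delta\bigl(\|\Cov(u^*\mid A)\|_\op^{1/2}+|\E[u^*\mid A]-\bar v|\bigr),
\]
which tends to zero in $L^2$ by Proposition~\ref{ce:unique}. Also
$\E|\nabla_{a_2}g_\delta|^2\leq C/m$, by \eqref{ce:smooth} and symmetry in
rows $2,\dots,m$. Apply the Poincar\'e inequality given
$(\bar h_1,\mathcal G)$, and then let $\delta\downarrow0$. We obtain
$g-\gamma(\bar h_1)\to0$ in $L^2$. The Hermite expansion gives
$(\E|\nabla X|^2)^2\leq\E X^2\,(\E\|\nabla^2X\|^2+\E|\nabla X|^2)$ for
functions $X$ of $a_1$. Therefore
\begin{equation}\label{ro:rankone}
 \nabla_{a_i}\overline D_s-\gamma'(\bar h_i)\bar v\to0
 \quad\text{in }L^2,\qquad i=1,2.
\end{equation}
The same function $\gamma$ serves for $i=2$, because exchanging the first
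two rows leaves $\mathcal G$-measurable quantities unchanged.

\emph{Boundary values.}
The derivative of $\xi(w_1)$ in $\bar h_1$, with the other Gaussian
coordinates fixed, is $\sqrt s\,u^*\cdot\bar v/r$. It tends to $\sqrt s$
in $L^2$ by Proposition~\ref{ce:unique}. Let $\xi_0$ be the average of
$\xi(w_1)$ over $\bar h_1$. The Poincar\'e inequality gives
$\xi(w_1)-\sqrt s\,\bar h_1-\xi_0\to0$ in $L^2$. The variable $\xi_0$ is
independent of $\bar h_1$, and it is tight by Lemma~\ref{ro:tight}. Hence
\begin{equation}\label{ro:boundary}
 \lim_{t\to\pm\infty}\limsup_n
 \bigl|\E[\gamma(\bar h_1)\mid t\leq\bar h_1\leq t+1]-\ind\{t>0\}\bigr|=0.
\end{equation}

\emph{Symmetry of second derivatives.}
The vector
\[
 V=\nabla_{a_1}\overline D_s-r^{-1}(v\cdot\nabla_{a_1}\overline D_s)\,v
\]
is bounded, tends to zero in $L^2$, and is symmetric in rows $2,\dots,m$.
Thus $\E(a_2\cdot V)^2\leq(m-1)^{-1}\E[\|A\|_\op^2|V|^2]\to0$. With
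\eqref{ro:reaction} and \eqref{ro:rankone}, this gives
\begin{equation}\label{ro:cross}
 a_2\cdot\nabla_{a_1}\overline D_s
 -\gamma'(\bar h_1)\bigl(\bar h_2+\kappa(\bar h_2)\bigr)\to0\quad\text{in }L^1.
\end{equation}
The same holds with the two rows exchanged.

Let $\Theta=\theta\,\varphi(\bar h_1)$, where $\varphi\in C_c^\infty(\R)$
and $\theta$ is $\mathcal G$-measurable with $|\theta|\leq1$. Integrate
$\Theta\sum_j\partial_{A_{1j}}\partial_{A_{2j}}\overline D_s$ by parts,
once in the second row and once in the first. This gives
\[
 \E[\Theta\,a_2\cdot\nabla_{a_1}\overline D_s]
 =\E\bigl[(\Theta a_1-\theta\varphi'(\bar h_1)\bar v)\cdot\nabla_{a_2}\overline D_s\bigr].
\]
Write $\nu(\cdot)$ for integration against $N(0,r)$. Substitute
\eqref{ro:rankone} and \eqref{ro:cross}, and use
$\nu(h\varphi)=r\nu(\varphi')$. The errors are uniform in $\theta$, so
\begin{equation}\label{ro:proportional}
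 \nu(\varphi\gamma')\,\nu(\kappa)-\nu(\gamma')\,\nu(\varphi\kappa)\to0
 \quad\text{in }L^1.
\end{equation}

The functions $\gamma$ lie in a fixed compact subset of
$C^1_{\rm loc}(\R)$. Let $\gamma_\infty$ be a subsequential limit in law.
Since $\nu(\kappa)<0$, \eqref{ro:proportional} shows that
$\gamma_\infty'$ is a random multiple of $\kappa$. Thus
$\gamma_\infty(h)=a-bF(sr,\sqrt s\,h)$ for random constants $a,b$. Its
limits at $-\infty$ and $+\infty$ lie in $[0,1]$, and they have means $0$
and $1$ by \eqref{ro:boundary}. Hence $a=0$ and $b=1$. In particular,
$\gamma'\to-\kappa/\ell$ locally uniformly, in probability.

It follows that
$d(m,n)-d(m-1,n)=\E g\to-\E F(sr,\sqrt{sr}\,G)=-F(0,0)$. By
\eqref{ro:rankone} and symmetry,
\[
 \frac1n\sum_i\E\bigl|\nabla_{a_i}\overline D_s+\ell^{-1}\kappa(h_i)v\bigr|^2\to0.
\]
Lemma~\ref{ce:fields} and \eqref{eq:r} give
$n^{-1}\sum_i\kappa(h_i)^2\to r$. Since $|v|^2\to r$, the first claim
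follows.
\end{proof}

\section{The central limit theorem and the critical window}\label{sec:clt}

\subsection{Analytic continuation}
We use Vitali's theorem: a locally bounded sequence of analytic functions
on the unit disc that converges on an interval converges on the disc.

For a selection $u$, the Wiener chaos expansion shows that
$\E|\E[u\mid A]|^2$ is a power series in $s$. Its coefficients are
nonnegative and have sum at most one. By Proposition~\ref{ce:unique}, the
fixed point $r(s)$, so far constructed for $s\leq s_0$, extends to a power
series with the same properties. Equation \eqref{eq:r} is then an identity
between power series with nonnegative coefficients. It therefore holds on
all of $[0,1]$.

The function $q(s)=sr(s)$ increases continuously and strictly from $0$ to
$q_\star=r(1)\in(0,1]$, and it satisfies $q=s^2\alpha\ell^2\Xi(q)$. Every
$q<q(s)$ is of the form $q(s')$ with $s'<s$, and so has
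$q<s^2\alpha\ell^2\Xi(q)$. Hence $r(s)$ is the smallest solution of
\eqref{eq:r}, and the integrand in \eqref{eq:variance} is positive and
bounded on $[0,q_\star)$. Integration by parts gives
\begin{equation}\label{cl:variance}
 \int_0^1\frac{r(s)^2}{\ell^2s}\dd s
 =\frac1{\ell^2}\int_0^1\frac{q(s)^2}{s^3}\dd s
 =-\frac{q_\star^2}{2\ell^2}+\alpha\int_0^{q_\star}\Xi(q)\dd q=\sigma^2(\alpha).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main:chaos}]
The matrices $W^1,W^2$ can be realized as conditionally independent copies
of $W$ given $A$. For $0<s\leq s_0$ the claim follows from
Proposition~\ref{ce:unique}. Expand $u^i$ and $u^i\otimes u^i$ in Wiener
chaos. This shows that $\E[u^1\cdot u^2]$ and $\E(u^1\cdot u^2)^2$ are
power series in $s$, bounded by one on the unit disc. By Vitali's theorem
they converge to $r(s)$ and $r(s)^2$ for every $s\in[0,1)$.
\end{proof}

Let $D^{(j)}$ be the $j$th chaos component of $D/\sqrt n$. By the
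Efron--Stein inequality, $\sum_{j\geq1}\E(D^{(j)})^2\leq C$. The function
\[
 \Pi_n(z)=\sum_{i,j\geq1}z^{i+j}\,\nabla D^{(i)}(A)\cdot\nabla D^{(j)}(A)
\]
is analytic on the unit disc with values in $L^1$. It satisfies
\[
 \E|\Pi_n(z)|\leq\sum_{j\geq1}j|z|^{2j}\E(D^{(j)})^2,\qquad
 \Pi_n(\sqrt s)=\frac1n\|\nabla\overline D_s\|^2.
\]
For any random signs $\theta_n$, apply Vitali's theorem to
$\E[\theta_n(\Pi_n(z)-r(z^2)^2/\ell^2)]$. By
Proposition~\ref{ro:gradient}, it tends to zero on the disc. Choosing the
signs at a given point yields
\begin{equation}\label{cl:gradient}
 \frac1n\|\nabla\overline D_s\|^2\longrightarrow\frac{r(s)^2}{\ell^2}
 \quad\text{in }L^1,\qquad 0<s<1.
\end{equation}

\subsection{The martingale limit}
\begin{proof}[Proof of Theorem~\ref{main:clt}, apart from \eqref{eq:rate}]
Let $\mathsf W_s$ be a matrix Brownian motion with $\mathsf W_1=W$, and
put
\[
 M_s=\frac{\overline D_s(\mathsf W_s/\sqrt s)-d(m,n)}{\sqrt n},\qquad M_0=0.
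\]
This is a continuous martingale. Its quadratic variation has density
$(ns)^{-1}\|\nabla\overline D_s(\mathsf W_s/\sqrt s)\|^2$, whose mean is
bounded uniformly in $n$ on $[0,S]$, for each $S<1$. By
\eqref{cl:gradient}, the quadratic variation at time $S$ converges in
$L^1$ to $\sigma_S^2=\int_0^Sr(s)^2/(\ell^2s)\dd s$. Writing $M$ as a time
change of Brownian motion gives $M_S\Rightarrow N(0,\sigma_S^2)$. Also
$\E M_S^2\to\sigma_S^2$.

A Hermite polynomial of degrees $j_1,\dots,j_m$ in the rows enters
$\E(M_1-M_S)^2$ with weight $1-S^{\sum_ij_i}\leq\sum_i(1-S^{j_i})$. Let
$\tilde w_1=Sw_1+\sqrt{1-S^2}\,g$, with $g$ an independent Gaussian
vector. By symmetry and \eqref{ro:increment},
\[
 \E(M_1-M_S)^2\leq\frac m{2n}
 \Prob\bigl\{\ind\{\xi(w_1)>0\}\ne\ind\{\xi(\tilde w_1)>0\}\bigr\}.
\]
Since $\xi$ is $1$-Lipschitz, its Hermite expansion gives
$\E(\xi(w_1)-\xi(\tilde w_1))^2\leq2(1-S)$. By Lemma~\ref{ro:tight}, the
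last probability is at most $C\delta+2(1-S)/\delta^2$ for every $\delta$.
Hence $\E(M_1-M_S)^2\leq C(1-S)^{1/3}$, uniformly in $n$. Letting
$S\uparrow1$ and using \eqref{cl:variance} proves \eqref{eq:clt}.

By Proposition~\ref{ro:gradient}, $d(m,n)-d(m-1,n)$ has the same positive
limit $-F(0,0)$ along every sequence with $m/n\to\alpha$. A diagonal
argument shows that this limit is continuous in $\alpha\in(2,\infty)$.
Summing the increments, and using \eqref{eq:lln} and bounded convergence,
identifies it with $e'(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:window}]
By \cite[Lemma A.2]{Xie}, $d(m,n)/m$ is nondecreasing in $m$, and
$0\leq d(m+1,n)-d(m,n)\leq1/2$. The first property and \eqref{eq:lln}
give $m_n^\star/n\to\alpha_\star$. With \eqref{eq:rate}, which is proved
in Appendix~\ref{sec:location}, the same property gives
\eqref{eq:location}. The second property gives $d(m_n^\star,n)=n+O(1)$.

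Fix $t\in\R$ and put $m=\lfloor m_n^\star+t\sqrt n\rfloor$. The increments
of $d$ between $m_n^\star$ and $m$ converge uniformly to
$e'(\alpha_\star)$, since they converge along every sequence. Thus
$d(m,n)=n+te'(\alpha_\star)\sqrt n+o(\sqrt n)$. By \eqref{eq:criterion}
and \eqref{eq:clt}, $p_{m,n}\to\Phi_{\rm G}(t/\tau)$. The convergence is
uniform in $t$, because $p_{m,n}$ is nondecreasing in $m$ and the limit is
a continuous distribution function.
\end{proof}

\section{The location of the window}\label{sec:location}

Let $m=\lfloor\alpha n\rfloor$. We prove that, for a large constant
$\beta_0$ and a small constant $c_2>0$,
\begin{equation}\label{lo:goal}
 \left|\frac{d(m,n)}n+\frac{P_*(\alpha,\beta)}\beta\right|\leq\frac C{\sqrt\beta},
 \qquad \beta_0\leq\beta\leq n^{c_2}.
\end{equation}
Letting $n\to\infty$ gives the same bound with $e(\alpha)$ in place of
$d(m,n)/n$, for all $\beta\geq\beta_0$. The choice $\beta=n^{c_2}$ then
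proves \eqref{eq:rate}. We take $c_2$ so small that $\beta^{20}\leq K$ and
$\beta^3\leq n^c$, with $K$ and $c$ as in
Appendix~\ref{sec:interpolation}.

For the lower bound on $d$, take $\delta=\beta^{-1/2}$. Apply
\eqref{in:cap} to the potentials $\psi_\delta$, and apply
Proposition~\ref{in:bound} to $\beta\psi_\delta$ with the profile
$x_\beta$. Since $x_\beta$ vanishes on $[0,2\bar q)$, the function
$T_0(-\beta\ind_{(0,\infty)})$ is $C\beta$-Lipschitz. Thus
$T_0(\beta\psi_\delta)(0)\leq\mathcal J_\beta(x_\beta)+C\beta\delta$, and
\[
 -\frac{d(m,n)}n\leq\frac{P_*+1}\beta+C\delta
 +\frac{C(\delta^{-1}+\log\beta)}\beta+C\beta^2n^{-c}.
\]
This is one half of \eqref{lo:goal}. The rest of the appendix proves the
other half.

\subsection{Adding rows}
Define
\[
 U(y)=\log\E e^{-\beta\ind\{y+G/\beta>0\}},\qquad
 V(y)=-\min\{\beta^2y^2/2,\beta^3\}.
\]
We have $-\beta\leq U\leq0$ and $U''\geq-\beta^2$, and therefore
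$\Lip(U)^2\leq2\beta^3$. Also $\Lip(V)^2\leq2\beta^5$. For
$n/\beta\leq N\leq n$ and $M\leq(\alpha+1)N$, let $\overline X_{M,N}(b)$
be the value of Appendix~\ref{sec:interpolation} in dimension $N$ with
$\mathcal H=\sum_{i\leq M}U(w_i\cdot u)$. The factor $\sqrt n$ in $\zeta$
does not change with $N$. Let $b$ be uniform on $[1/K,2/K]^K$.

Given $(M,N,b)$, put $q_l=R_l$ for $0\leq l<K$, and let $x$ be the
corresponding profile. Add $k\leq\alpha+1$ independent rows with
potentials $\phi_i\in\{U,V\}$, and call the new value $\overline X^+$. We
claim that
\begin{equation}\label{lo:add}
 \E_b\Bigl|\overline X^+(b)-\overline X_{M,N}(b)-\sum_{i\leq k}T_0\phi_i(0)\Bigr|\leq C.
\end{equation}

Interpolate the new rows as in \eqref{in:rows}. At every time and for
every value of the fields, they change $X_0$ by at most $C\beta^3$. Let
$\Delta_j(b)$ be the centered second difference of $\overline X_{M,N}$ in
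$b_j$, with step $n^{-1/4}$. The value is convex in $b_j$, so
$\Delta_j\geq0$, and \eqref{in:mean} gives $\E_b\Delta_j\leq3\sqrt n$.
Outside a set of $b$ of probability $3/K$, every $\Delta_j$ is at most
$K^2\sqrt n$. The exceptional set contributes $O(\beta^3/K)$ to
\eqref{lo:add}.

Fix any other $b$, and let $\Q_t$ be the interpolating measure. Apply
\eqref{in:secant} to it with $\delta=\pm n^{-1/4}$, taking for $a$ the
mean of $S_j$ in the original system. By convexity the bracket is at most
$\Delta_j+C\beta^3$. The Poincar\'e inequality gives
$\Var Y_0\leq C\beta^5n$. Hence
\[
 \Q_t|S_j-a|\leq CK^3n^{-1/4}\leq K^{-2}.
\]
By \eqref{in:mean}, each $R_l$ stays within $2/K$ of $q_l$ along the
interpolation. Lemma~\ref{in:overlap} and \eqref{in:derivative} give
$|\partial_t\overline X_t|\leq C\beta^5K^{-1/4}\leq C$. This proves
\eqref{lo:add}.

\subsection{Adding a dimension}
Let $\overline X^V_{M,N+1}$ be the value with one extra row $w$ of
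potential $V$. We claim that
\begin{equation}\label{lo:restrict}
 \overline X_{M,N}(b)\leq\overline X^V_{M,N+1}(b)+\log\beta+C.
\end{equation}
Write $u=\sqrt{1-t^2}\,u'+tw/|w|$, with $u'$ a unit vector in $w^\perp$.
Restrict the spherical integral to $|t|\leq1/(\beta\sqrt N)$. This range
has probability at least $c/\beta$, and on it
$V(w\cdot u)\geq-|w|^2/(2N)$. Apply Jensen's inequality in $t$. We have
$|u-u'|^2\leq2/(\beta^2N)$ and $|\E_tu-u'|\leq1/(\beta^2N)$. The bounds on
$U'$ and $U''$ therefore give
\[
 \E_t\sum_{i\leq M}U(w_i\cdot u)
 \geq\sum_{i\leq M}U(w_i\cdot u')-C(1+\|W\|_\op^2/N).
\]
These losses depend only on level zero, and they have bounded mean. The
field term becomes $\vartheta\,\zeta\cdot u'$ for a constant
$\vartheta\in[1-1/N,1]$. What remains is the system on $w^\perp$, with
value $\overline X_{M,N}(\vartheta b)$. By \eqref{in:mean}, this is at
least $\overline X_{M,N}(b)-4n/(KN)$. This proves \eqref{lo:restrict}.

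For a profile $x$, extended by one beyond $1$, put
$x'(q)=x((1+\beta^{-2})q)$. Scale invariance of the step function and
\eqref{pr:quadratic} give
\[
 T_0U(0)=\mathcal J_\beta(x'),\qquad
 T_0V_0(0)=-\mathcal E(x')-\tfrac12\log(1+\beta^2),
\]
where $V_0(y)=-\beta^2y^2/2$ and $T$ belongs to $x$. By convexity of
$T_0$, we have $T_0V(0)-T_0V_0(0)\leq\E(V-V_0)(Y_1)$. Here $Y$ is the
tilted process of the recursion, which starts at zero and solves
\[
 \mathrm dY_q=x(q)\,(T_qV)'(Y_q)\dd q+\mathrm d\mathsf B_q
\]
for a Brownian motion $\mathsf B$. The recursion preserves the class of
even functions that are nonincreasing in $|y|$. The drift thus points
toward zero, and It\^o's formula gives $\E Y_1^6\leq15$. Since
$0\leq V(y)-V_0(y)\leq y^6$,
\[
 T_0V(0)+\log\beta\leq-\mathcal E(x')+15.
\]

Let $k$ be an independent random integer in
$\{\lfloor\alpha\rfloor,\lfloor\alpha\rfloor+1\}$ with mean $\alpha$.
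Apply \eqref{lo:add} twice to the same system $(M,N+1)$, once with $k$
rows of potential $U$ and once with one row of potential $V$. Both
applications use the same profile. With \eqref{lo:restrict}, we obtain
\[
 \E_{b,k}\bigl[\overline X_{M+k,N+1}-\overline X_{M,N}\bigr]
 \geq\E_b[\mathcal E(x')+\alpha\mathcal J_\beta(x')]-C\geq P_*(\alpha,\beta)-C.
\]

In dimension $N$, let the number of rows be the sum of the first $N$ terms
of a sequence of independent copies of $k$. Telescope from
$N=\lceil n/\beta\rceil$ to $N=n$. The initial value is at least $-Cn$,
and $P_*\leq0$. Removing the field costs at most $2n/K$ by
\eqref{in:mean}. Changing the final number of rows to $m$ costs
$O(\beta\sqrt n)$. Hence
\[
 \E\log\int e^{\sum_{i\leq m}U(w_i\cdot u)}\dd\mu_n(u)\geq nP_*(\alpha,\beta)-Cn.
\]
Put $\epsilon=\sqrt{2/\beta}$ and
$H^\epsilon(u)=\sum_i\ind\{w_i\cdot u>\epsilon\}$. The Gaussian tail bound
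gives $U(y)\leq-(\beta-1)\ind\{y>\epsilon\}$. Since
$|P_*|\leq\alpha\beta$, we conclude that
\begin{equation}\label{lo:margin}
 \E\min_uH^\epsilon(u)\leq-\frac{nP_*(\alpha,\beta)}\beta+\frac{Cn}\beta.
\end{equation}

\subsection{Removing the margin}
Let $\bar w=m^{-1}\sum_iw_i$. Apply Corollary~\ref{in:zero} with $q=0$,
$p=0$, $y_i=-\epsilon$ and $\lambda_i=-a$. By \eqref{pr:entropy},
\begin{multline*}
 \frac1n\E\max_u\{-H^\epsilon(u)+am\,\bar w\cdot u\}\\
 \leq-e(\alpha)+\alpha\bigl\{\tfrac12\ell a^2+F(0,\ell a-\epsilon)-F(0,0)\bigr\}
 +C_0\delta+o(1).
\end{multline*}
Since $F_y(0,0)<0$, we can fix $a,\delta,c_3>0$ so that the right side is
at most $-e(\alpha)-3c_3$ for all small $\epsilon$ and large $n$. By
Gaussian concentration, applied to the Lipschitz maximum in the corollary,
the maximum on the left is at most $-n(e(\alpha)+2c_3)$ outside an
exponentially unlikely event. By bounded differences and \eqref{eq:lln},
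$\min H^\epsilon\leq D\leq n(e(\alpha)+c_3)$ outside another such event.
When both bounds hold, every minimizer $u$ of $H^\epsilon$ has
$\bar w\cdot u\leq-c_4$, for a constant $c_4>0$.

Let $\widetilde W$ have rows $w_i+(\epsilon/c_4)\bar w$. On the preceding
event, $D(\widetilde W)\leq\min H^\epsilon$. In suitable orthonormal
coordinates, passing from $W$ to $\widetilde W$ multiplies $n$ independent
standard Gaussians by $1+\epsilon/c_4$. The relative entropy of the new
law is therefore at most $Cn\epsilon^2$. Bounded differences give
$\log\E e^{t(D-\E D)}\leq mt^2/8$ for all real $t$, so the entropy
inequality yields $|\E D(\widetilde W)-d(m,n)|\leq Cn\epsilon$. Together
with \eqref{lo:margin}, this gives
\[
 d(m,n)\leq-\frac{nP_*(\alpha,\beta)}\beta+\frac{Cn}{\sqrt\beta}.
\]
This completes the proofs of \eqref{lo:goal} and \eqref{eq:rate}. \qed

\end{document}
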